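\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\uad}{\mathcal U_{\rm ad}}
\newcommand{\pt}{\partial_t}
\newcommand{\pn}{\partial_{\bf n}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\title{Optimal boundary control of a viscous Cahn--Hilliard system
with double obstacles:\\ a short proof by barriers}
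\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Colli, Farshbaf-Shaker, Gilardi and Sprekels obtained first-order optimality
conditions for the boundary control of a viscous Cahn--Hilliard system with
dynamic boundary condition and double obstacle potentials, by a deep quench limit
of logarithmic problems. We give a short proof of their theorem, under the same
hypotheses, that uses no earlier result on Cahn--Hilliard systems. Two explicit
barriers bound the logarithmic terms pointwise, uniformly in the quench parameter.
This yields existence, strict separation and the uniform $H^2$ estimate at once.
The rest follows from one stability inequality and the energy estimate for the
adjoint equation. The control-to-state operator is never differentiated.
\end{abstract}

\section{Introduction}

We fix a time $T>0$ and a bounded, connected, open set $\Omega\subset\mathbb R^N$,
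$N\in\{2,3\}$, with smooth boundary $\Gamma$. The symbols $\pn$, $\nabla_\Gamma$,
$\Delta_\Gamma$ denote the outer normal derivative, the surface gradient and the
Laplace--Beltrami operator. We write $Q=\Omega\times(0,T)$,
$\Sigma=\Gamma\times(0,T)$, and
\begin{gather*}
H=L^2(\Omega),\quad V=H^1(\Omega),\quad H_\Gamma=L^2(\Gamma),\quad V_\Gamma=H^1(\Gamma),\\
\cH=H\times H_\Gamma,\qquad \cV=\{(v,v_\Gamma)\in V\times V_\Gamma:\ v|_\Gamma=v_\Gamma\}.
\end{gather*}
The data of the control problem are as follows.

\medskip\noindent
{\bf (A1)} $\beta_1,\dots,\beta_5\ge0$, $M_0>0$, $z_Q\in L^2(Q)$,
$z_\Sigma\in L^2(\Sigma)$, $z_\Omega\in H$, $z_\Gamma\in H_\Gamma$,
$u_{\min},u_{\max}\in L^\infty(\Sigma)$, and the set
\[
\uad=\{u\in H^1(0,T;H_\Gamma):\ u_{\min}\le u\le u_{\max}\ \text{a.e.},\
\|\pt u\|_{L^2(\Sigma)}\le M_0\}
\]
is nonempty.

\medskip\noindent
Problem $(\cP_0)$ is to minimize
\begin{align}
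\mathcal J(y,u)={}&\frac{\beta_1}2\|y-z_Q\|^2_{L^2(Q)}
+\frac{\beta_2}2\|y_\Gamma-z_\Sigma\|^2_{L^2(\Sigma)}
+\frac{\beta_3}2\|y(T)-z_\Omega\|_H^2\nonumber\\
&+\frac{\beta_4}2\|y_\Gamma(T)-z_\Gamma\|^2_{H_\Gamma}
+\frac{\beta_5}2\|u\|^2_{L^2(\Sigma)}\label{cost}
\end{align}
over $u\in\uad$, where the state has the initial value $y_0$ and solves
\begin{align}
&\pt y-\Delta w=0,\qquad w=\pt y-\Delta y+\xi+f_2'(y)&&\text{in }Q,\label{s1}\\
&y|_\Gamma=y_\Gamma,\quad \pn w=0,\quad
\pt y_\Gamma+\pn y-\Delta_\Gamma y_\Gamma+\xi_\Gamma+g_2'(y_\Gamma)=u&&\text{on }\Sigma,\label{s2}\\
&\xi\in\partial I_{[-1,1]}(y)\ \text{ in }Q,\qquad
\xi_\Gamma\in\partial I_{[-1,1]}(y_\Gamma)\ \text{ on }\Sigma.\label{s3}
\end{align}
Here $I_{[-1,1]}$ is the indicator function of $[-1,1]$, and $f_2,g_2$ are smooth.

Because of \eqref{s3}, the usual multiplier rules do not apply. For distributed
controls and no-flux boundary conditions, Hinterm\"uller and Wegner \cite{HW} used
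a Moreau--Yosida regularization. Problem $(\cP_0)$ was treated by Colli,
Farshbaf-Shaker, Gilardi and Sprekels \cite{CFGS} with the deep quench method of
\cite{CFS}. In this method \eqref{s3} is replaced, for $\alpha\in(0,1]$, by
\begin{equation}\label{quench}
\xi=\varphi(\alpha)h'(y),\qquad \xi_\Gamma=\psi(\alpha)h'(y_\Gamma),
\end{equation}
where $h(\sigma)=(1+\sigma)\ln(1+\sigma)+(1-\sigma)\ln(1-\sigma)$ and
$\varphi(\alpha),\psi(\alpha)\to0$ as $\alpha\searrow0$. (A positive factor in
front of $h$ can be absorbed into $\varphi$ and $\psi$.) The main result,
\cite[Thm.~4.4]{CFGS}, says that every optimal control of $(\cP_0)$ is a limit of
minimizers of suitably adapted logarithmic problems, and that their optimality
systems converge to an optimality system for $(\cP_0)$.

The proof in \cite{CFGS} rests on two other papers. Well-posedness and strict
separation from $\pm1$ come from \cite{CGS1}. The optimality conditions for
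$\alpha>0$ come from \cite{CGS2}, where they are derived through the linearized
system and Fr\'echet differentiability. Five a priori estimates, uniform in
$\alpha$, and compactness arguments are then added. Later applications of the
method to other systems \cite{CS,CGS3,CGS4,CGSS} also import the logarithmic theory
from companion papers. Of these, \cite{CGS4,CGSS} add an error estimate for the
states.

Our aim is to prove the whole theorem, including what it takes from
\cite{CGS1,CGS2}, from textbook facts. There are three simplifications.

\begin{enumerate}
\item We cut off $h'$ and compare the solution of the resulting Lipschitz problem
with a constant and with $\rho+Me$, where $-\Delta e=1$ and $e|_\Gamma=0$. This
bounds $\xi$ and $\xi_\Gamma$ in $L^\infty$, uniformly in $\alpha$. Such a bound
implies strict separation, so the cut-off is inactive and there is no
regularization to remove. It also replaces the $L^1$ and $L^2$ estimates of the
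singular terms and the $H^{3/2}$ estimate used in \cite{CFGS} to control $\pn y$.
\item One stability inequality gives uniqueness, the bound on $\pt y$, the solution
of the obstacle problem and the convergence of the minimizers.
\item The optimality condition for $\alpha>0$ is obtained by testing the adjoint
equation with the difference of two states. In the limit the multiplier is read off
from the adjoint equation, so no dual estimate of a time derivative is needed.
\end{enumerate}

Several ingredients are borrowed. The adapted cost functional is Barbu's
\cite{Barbu}, used as in \cite{CFS,CFGS}. Working with test functions of zero mean,
and recovering the mean of $w$ by testing with $y$ minus a constant, goes back to
\cite{BE,KNP}; for the present adjoint system the reduction to zero mean is in
\cite{CGS2}. Separation by a maximum principle for the viscous equation appears in
\cite{MZ,CGS1}. The convexity argument behind \eqref{lip} is that of
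\cite{CGS4,CGSS}. Time translations, boundary barriers and the duality argument in
item~3 are classical devices. What we have not found elsewhere is the use of the two
barriers to obtain bounds uniform in $\alpha$, and the resulting short route to the
theorem.

Section~2 solves the state equations, and Section~3 deals with the existence and
approximation of optimal controls. Section~4 derives the optimality system and ends
with the main result, Theorem~\ref{main}.

We close with some notation. From now on a pair $(v,v_\Gamma)$ is denoted by the
single letter $v$ and viewed as a function on $\overline\Omega$ with the measure
$dx+d\Gamma$. Thus $\cH$ is an $L^2$ space, with inner product $(\cdot,\cdot)$ and
norm $\|\cdot\|$. Pointwise relations and the norm $\|\cdot\|_\infty$ refer to both
components, almost everywhere. The mean value
$v^\Omega=|\Omega|^{-1}\int_\Omega v$ involves the bulk component only. We put
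\begin{gather*}
\cH_\Omega=\{v\in\cH:v^\Omega=0\},\quad \cV_\Omega=\cV\cap\cH_\Omega,\quad
\cD=\cV\cap\bigl(H^2(\Omega)\times H^2(\Gamma)\bigr),\\
a(v,\zeta)=\int_\Omega\nabla v\cdot\nabla\zeta
+\int_\Gamma\nabla_\Gamma v_\Gamma\cdot\nabla_\Gamma\zeta_\Gamma,\qquad
Av=(-\Delta v,\ \pn v-\Delta_\Gamma v_\Gamma),
\end{gather*}
so that $a(v,\zeta)=(Av,\zeta)$ for $v\in\cD$ and $\zeta\in\cV$. Constants $C$
depend only on the data, and never on $\alpha$ or on the control.

\section{Assumptions and state equations}

Besides {\bf (A1)}, the following hypotheses are in force throughout.

\medskip\noindent
{\bf (A2)} $f_2,g_2\in C^3([-1,1])$.

\smallskip\noindent
{\bf (A3)} $y_0\in\cD$ and $|y_0|<1$ on $\overline\Omega$.

\smallskip\noindent
{\bf (A4)} $\varphi,\psi$ are positive and continuous on $(0,1]$, tend to $0$ as
$\alpha\searrow0$, and satisfy $\varphi\le C_{\varphi\psi}\psi$. We may take
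$C_{\varphi\psi}\ge1$.

\medskip\noindent
We extend $f_2,g_2$ to compactly supported $C^3$ functions on $\mathbb R$, set
$\varphi(0)=\psi(0)=0$ and $m_0=y_0^\Omega$, and fix $r_0$ with
$\max|y_0|<r_0<1$. We abbreviate
\[
\theta_\alpha=(\varphi(\alpha),\psi(\alpha)),\quad
\pi(y)=(f_2'(y),g_2'(y_\Gamma)),\quad \pi'(y)=(f_2''(y),g_2''(y_\Gamma)).
\]
Note that $\theta_\alpha$ is bounded uniformly in $\alpha$, that
$0\le h\le2\ln2$ on $[-1,1]$, and that $h'$ is an odd increasing bijection of
$(-1,1)$ onto $\mathbb R$ with $h''(\sigma)=2/(1-\sigma^2)$.

We use three standard facts.

\step{(F1) The Neumann operator}
For $v\in\cH_\Omega$, let $\cN v$ be the solution with zero mean of
$-\Delta\cN v=v$ in $\Omega$, $\pn\cN v=0$. Then
$\|\cN v\|_{H^{k+2}(\Omega)}\le C\|v\|_{H^k(\Omega)}$ for $k=0,1$. Inside
$(\cdot,\cdot)$, the functions $\cN v$ and $w$ are given the boundary component
$0$, and controls the bulk component $0$. The formula
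\[
[v,\zeta]=(v+\cN v,\zeta)=(v,\zeta)+\int_\Omega\nabla\cN v\cdot\nabla\cN\zeta
\]
defines an equivalent inner product on $\cH_\Omega$. By the Poincar\'e and trace
inequalities, $a$ is coercive on $\cV_\Omega$. This space is dense in
$\cH_\Omega$, since $\cV$ is dense in $\cH$ and $v\mapsto v-v^\Omega$ is continuous.

\step{(F2) Elliptic regularity}
If $v\in\cV$, $g\in\cH$ and $a(v,\zeta)=(g,\zeta)$ for all $\zeta\in\cV$, then
$v\in\cD$ and $\|v\|_\cD\le C(\|g\|+\|v\|)$. This follows from the scalar theory
\cite{LM}. Indeed, $-\Delta v=g$ in $\Omega$ gives $\pn v\in H^{-1/2}(\Gamma)$.
Then $-\Delta_\Gamma v_\Gamma=g_\Gamma-\pn v$ gives $v_\Gamma\in H^{3/2}(\Gamma)$.
Hence $v\in H^2(\Omega)$, $\pn v\in H_\Gamma$ and $v_\Gamma\in H^2(\Gamma)$.

\step{(F3) Lipschitz evolution equations}
Let $G:(0,T)\times\cH_\Omega\to\cH$ be Lipschitz in its second variable, uniformly
in $t$, with $G(\cdot,v)\in L^2(0,T;\cH)$ for each $v$. For every initial value in
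$\cV_\Omega$ there is a unique
$\zeta\in H^1(0,T;\cH_\Omega)\cap L^\infty(0,T;\cV_\Omega)$ such that
$[\pt\zeta,v]+a(\zeta,v)=(G(t,\zeta),v)$ for all $v\in\cV_\Omega$ and a.e.\ $t$.
See \cite[Thm.~3.6 and Prop.~3.12]{Brezis}, applied to the functional
$\frac12a(\zeta,\zeta)$ on $\cH_\Omega$ with the inner product $[\cdot,\cdot]$.

\medskip
The notion of solution is that of \cite{CFGS}. Let
$\cY=H^1(0,T;\cH)\cap L^\infty(0,T;\cV)\cap L^2(0,T;\cD)$.

\begin{definition}
Let $\alpha\in[0,1]$ and $u\in\uad$. A \emph{solution} is a triple
$(y,w,\xi)\in\cY\times L^2(0,T;V)\times L^2(0,T;\cH)$ with $y(0)=y_0$ such that,
for a.e.\ $t$,
\begin{align}
&\int_\Omega\pt y\,v+\int_\Omega\nabla w\cdot\nabla v=0&&\forall\,v\in V,\label{w1}\\
&(\pt y+\xi+\pi(y),v)+a(y,v)=(w+u,v)&&\forall\,v\in\cV.\label{w2}
\end{align}
In addition we require $|y|\le1$ and $\xi\in\partial I_{[-1,1]}(y)$ if $\alpha=0$,
and $|y|<1$ and $\xi=\theta_\alpha h'(y)$ if $\alpha>0$.
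\end{definition}

In both cases, convexity gives
\begin{equation}\label{conv}
\xi\,(\sigma-y)\le\theta_\alpha\bigl(h(\sigma)-h(y)\bigr)\qquad\forall\,\sigma\in[-1,1].
\end{equation}
Equation \eqref{w1} says that $y^\Omega\equiv m_0$ and that
$w=\mu-\cN\pt y$ in $\Omega$ for some $\mu=\mu(t)$. Hence \eqref{w1} and
\eqref{w2} imply
\begin{equation}\label{red}
y^\Omega\equiv m_0,\qquad
[\pt y,v]+a(y,v)+(\xi+\pi(y),v)=(u,v)\quad\forall\,v\in\cV_\Omega.
\end{equation}
Conversely, \eqref{red} implies \eqref{w1} and \eqref{w2} for $w=\mu-\cN\pt y$
with $\mu=|\Omega|^{-1}(\pt y+\xi+\pi(y)-u,1)$, because
$\cV=\cV_\Omega\oplus\mathbb R$.

\begin{lemma}\label{stab}
Let $0<T'\le T$ and $\varepsilon\ge0$. For $i=1,2$, let
$y_i\in H^1(0,T';\cH)\cap L^2(0,T';\cV)$, $\xi_i\in L^2(0,T';\cH)$ and
$u_i\in L^2(0,T';H_\Gamma)$ satisfy \eqref{red}. If
$(\xi_1-\xi_2,y_1-y_2)\ge-\varepsilon$ a.e.\ in $(0,T')$, then, with $C$
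independent of $T'$,
\[
\|y_1-y_2\|^2_{C([0,T'];\cH)\cap L^2(0,T';\cV)}
\le C\bigl(\|y_1(0)-y_2(0)\|^2+\|u_1-u_2\|^2_{L^2(0,T';V_\Gamma^*)}+\varepsilon\bigr).
\]
\end{lemma}

\begin{proof}
Testing the difference of the equations with $\zeta=y_1-y_2$ gives
\[
\frac12\frac d{dt}[\zeta,\zeta]+a(\zeta,\zeta)
\le\varepsilon+C\|\zeta\|^2+\|u_1-u_2\|_{V_\Gamma^*}\|\zeta\|_\cV .
\]
Now use the coercivity of $a$ and the inequalities of Young and Gronwall.
\end{proof}

The next proposition is the core of the proof.

\begin{proposition}\label{log}
For all $\alpha\in(0,1]$ and $u\in\uad$ there is a solution with
\begin{equation}\label{bound}
\|y\|_{W^{1,\infty}(0,T;\cH)\cap L^\infty(0,T;\cD)}
+\|w\|_{L^\infty(Q)}+\|\xi\|_\infty\le C .
\end{equation}
It satisfies $|y|\le r_\alpha$ for some $r_\alpha<1$ independent of $u$.
\end{proposition}

\begin{proof}
Write $\theta=\theta_\alpha$. For a level $r\in(0,1)$, to be chosen below, put
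\[
\gamma(\sigma)=h'\bigl(\max\{-r,\min\{\sigma,r\}\}\bigr).
\]
This function is odd, nondecreasing and Lipschitz, and $|\gamma|\le h'(r_0)$ on
$[-r_0,r_0]$. By (F3), applied to $y-m_0$, equation \eqref{red} with
$\xi=\theta\gamma(y)$ has a solution with $y(0)=y_0$. Let $w=\mu-\cN\pt y$ be as
above. The constants in the first two steps do not depend on $r$.

\step{First step: the time derivative}
Test \eqref{red} with $\zeta=y-y_0$. Since $\gamma$ is monotone,
\[
\frac12\frac d{dt}[\zeta,\zeta]
\le\bigl(u-\pi(y)-\theta\gamma(y_0)-Ay_0,\zeta\bigr)\le C\|\zeta\|,
\]
so $\|y(s)-y_0\|\le Cs$. Next apply Lemma~\ref{stab} on $(0,T-s)$ to $y(\cdot+s)$
and $y$, with $\varepsilon=0$. Since
$\|u(\cdot+s)-u\|_{L^2(0,T-s;H_\Gamma)}\le M_0s$, we get
$\|y(t+s)-y(t)\|\le Cs$. Therefore
\begin{equation}\label{dt}
\|y\|_{W^{1,\infty}(0,T;\cH)}\le C .
\end{equation}

\step{Second step: the chemical potential}
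As $H^2(\Omega)\subset L^\infty(\Omega)$, (F1) and \eqref{dt} bound $\cN\pt y$ in
$L^\infty(Q)$. Test \eqref{w2} with $y-k$, where $k=\pm r_0$. We have
$a(y,y-k)\ge0$ and $(\xi,y-k)\ge(\theta\gamma(k),y-k)$, so
\[
|\Omega|\,(m_0-k)\,\mu\ \ge\
\bigl(\pt y+\cN\pt y+\pi(y)-u+\theta\gamma(k),\,y-k\bigr)\ \ge\ -C .
\]
The two values of $m_0-k$ are nonzero and have opposite signs. Hence $|\mu|\le C$
and $\|w\|_{L^\infty(Q)}\le C$. Thus there is an $M>0$, independent of $r$,
$\alpha$ and $u$, such that
\begin{equation}\label{G}
(\pt y+\theta\gamma(y),v)+a(y,v)=(g,v)\quad\forall\,v\in\cV,
\qquad\text{with } |g|\le M,
\end{equation}
where $g=w+u-\pi(y)$.

\step{Third step: two barriers}
We claim that, for $b\in\cD$,
\begin{equation}\label{comp}
b\ge r_0\quad\text{and}\quad Ab+\theta\gamma(b)\ge M
\qquad\Longrightarrow\qquad |y|\le b .
\end{equation}
Indeed, $v=(y-b)^+$ takes values in $\cV$ and vanishes at $t=0$. Moreover
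$a(y-b,v)\ge0$ and $\gamma(y)v\ge\gamma(b)v$. So \eqref{G} gives
\[
\frac12\frac d{dt}\|v\|^2\le\bigl(M-Ab-\theta\gamma(b),v\bigr)\le0,
\]
and $v=0$. Since $\gamma$ is odd, the same argument applies to $-y$.

Let $e\in C^2(\overline\Omega)$ solve $-\Delta e=1$ in $\Omega$, $e=0$ on
$\Gamma$. Then $e\ge0$. Set
\[
K=\max\Bigl\{M\bigl(1+\max_\Gamma|\pn e|\bigr),\ h'(r_0)\sup\psi\Bigr\},
\]
and define $\rho$ and the cut-off level $r=r_\alpha$ by
\[
\psi(\alpha)h'(\rho)=K,\qquad \varphi(\alpha)h'(r)=C_{\varphi\psi}K .
\]
By the choice of $K$ and by {\bf (A4)}, we have $r_0\le\rho\le r<1$. The following
two functions satisfy the hypotheses of \eqref{comp}.
\begin{itemize}
\item $b=r$. Here $Ab=0$ and $\theta\gamma(b)=\theta h'(r)\ge K\ge M$.
\item $b=\rho+Me$. In $\Omega$ we have $-\Delta b=M$ and $\gamma(b)\ge0$. On
$\Gamma$ we have $b=\rho$, so $Ab+\theta\gamma(b)=M\pn e+K\ge M$.
\end{itemize}
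The first gives $|y|\le r$. Hence $\gamma(y)=h'(y)$, and
$|\xi|\le C_{\varphi\psi}K$ in $Q$. The second gives $|y_\Gamma|\le\rho$, that is,
$|\xi_\Gamma|\le K$ on $\Sigma$.

Finally, $a(y,v)=(g-\xi-\pt y,v)$ for all $v\in\cV$, and $g-\xi-\pt y$ is bounded
in $L^\infty(0,T;\cH)$. So (F2) bounds $y$ in $L^\infty(0,T;\cD)$.
\end{proof}

\begin{proposition}\label{all}
For all $\alpha\in[0,1]$ and $u\in\uad$ a solution exists. Its component
$y=:\cS_\alpha(u)$ is unique, and $\|y\|_\cY\le C$. Moreover, for
$\alpha_i\in[0,1]$ and $u_i\in\uad$,
\begin{equation}\label{lip}
\|\cS_{\alpha_1}(u_1)-\cS_{\alpha_2}(u_2)\|^2_{C([0,T];\cH)\cap L^2(0,T;\cV)}
\le C\bigl(\|u_1-u_2\|^2_{L^2(0,T;V_\Gamma^*)}
+\|\theta_{\alpha_1}-\theta_{\alpha_2}\|_\infty\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Take any two solutions, with data $(\alpha_i,u_i)$. Write \eqref{conv} for the
first with $\sigma=y_2$ and for the second with $\sigma=y_1$. The sum is
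\[
(\xi_1-\xi_2)(y_1-y_2)\ge(\theta_{\alpha_1}-\theta_{\alpha_2})\bigl(h(y_1)-h(y_2)\bigr)
\ge-2\ln2\,\|\theta_{\alpha_1}-\theta_{\alpha_2}\|_\infty .
\]
Lemma~\ref{stab} now gives \eqref{lip} for these solutions, and in particular
uniqueness.

It remains to construct a solution for $\alpha=0$. Fix $u$. By \eqref{lip}, the
states $y^\alpha=\cS_\alpha(u)$ converge in $C([0,T];\cH)\cap L^2(0,T;\cV)$ as
$\alpha\searrow0$. Their limit $y$ satisfies $|y|\le1$ and $y(0)=y_0$. By
\eqref{bound}, $y^\alpha\to y$ weakly-star in $\cY$ and $\|y\|_\cY\le C$. Also
$\xi^\alpha\to\xi$ weakly-star in $L^\infty$ along a sequence, for some $\xi$.
Thus \eqref{red} passes to the limit. So does \eqref{conv}, whose left-hand side
converges weakly in $L^2$ and whose right-hand side tends to $0$ uniformly. This
gives $\xi(\pm1-y)\le0$, which means $\xi\in\partial I_{[-1,1]}(y)$.
\end{proof}

\section{Existence and approximation of optimal controls}

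Let $J_\alpha(u)=\mathcal J(\cS_\alpha(u),u)$ for $\alpha\in[0,1]$, so that
$(\cP_0)$ is the minimization of $J_0$ over $\uad$. Given $\bar u\in\uad$, the
\emph{adapted problem} $(\widetilde\cP_\alpha)$ is the minimization over $\uad$ of
\[
\widetilde J_\alpha(u)=J_\alpha(u)+\tfrac12\|u-\bar u\|^2_{L^2(\Sigma)} .
\]

\begin{theorem}\label{exist}
The problems $(\cP_0)$ and $(\widetilde\cP_\alpha)$, $\alpha\in(0,1]$, have
solutions.
\end{theorem}

\begin{proof}
The set $\uad$ is convex, closed and bounded in $H^1(0,T;H_\Gamma)$. So a
minimizing sequence has a subsequence converging weakly in this space to some
$u\in\uad$. Since $H_\Gamma\subset V_\Gamma^*$ is compact, the convergence is strong
in $C([0,T];V_\Gamma^*)$ by the Arzel\`a--Ascoli theorem. By \eqref{lip}, the states
converge in $C([0,T];\cH)$, so the tracking terms converge. The remaining terms of
the cost are weakly lower semicontinuous.
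\end{proof}

From now on, $\bar u$ is an arbitrary optimal control of $(\cP_0)$, and
$\bar y=\cS_0(\bar u)$.

\begin{theorem}\label{approx}
For $\alpha\in(0,1]$, let $u^\alpha$ be any solution of $(\widetilde\cP_\alpha)$,
and let $y^\alpha=\cS_\alpha(u^\alpha)$. Then
\begin{equation}\label{rate}
\|u^\alpha-\bar u\|^2_{L^2(\Sigma)}
+\bigl|\widetilde J_\alpha(u^\alpha)-J_0(\bar u)\bigr|\le C\,\psi(\alpha)^{1/2}.
\end{equation}
As $\alpha\searrow0$, $y^\alpha\to\bar y$ strongly in
$C([0,T];\cH)\cap L^2(0,T;\cV)$ and weakly-star in $\cY$.
\end{theorem}

\begin{proof}
The tracking terms are Lipschitz on bounded subsets of $C([0,T];\cH)$. By
\eqref{lip} and {\bf (A4)}, we therefore have
$|J_\alpha-J_0|\le\delta:=C\psi(\alpha)^{1/2}$ on $\uad$. The optimality of
$\bar u$ and of $u^\alpha$ gives
\[
J_0(\bar u)-\delta+\tfrac12\|u^\alpha-\bar u\|^2_{L^2(\Sigma)}
\le\widetilde J_\alpha(u^\alpha)\le\widetilde J_\alpha(\bar u)
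=J_\alpha(\bar u)\le J_0(\bar u)+\delta .
\]
This proves \eqref{rate}. The convergence of the states follows from \eqref{lip}
and the uniform bound in $\cY$.
\end{proof}

\section{The optimality system}

As in \cite{CFGS}, the terminal terms of the cost are now dropped.

\medskip\noindent
{\bf (A5)} $\beta_3=\beta_4=0$.

\medskip\noindent
We put $d(y)=\bigl(\beta_1(y-z_Q),\,\beta_2(y_\Gamma-z_\Sigma)\bigr)$ and
$\cZ=L^\infty(0,T;\cH_\Omega)\cap L^2(0,T;\cV)$.

\subsection{Optimality conditions for $(\widetilde\cP_\alpha)$}

Let $\alpha>0$, and let $u^\alpha,y^\alpha$ be as in Theorem~\ref{approx}. The
adjoint problem asks for a function $q^\alpha$ with values in $\cV_\Omega$ such that
$q^\alpha(T)=0$ and, for a.e.\ $t$,
\begin{equation}\label{adj}
-[\pt q^\alpha,v]+a(q^\alpha,v)+\bigl(\lambda^\alpha+\pi'(y^\alpha)q^\alpha,v\bigr)
=(d(y^\alpha),v)\quad\forall\,v\in\cV_\Omega,
\end{equation}
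where $\lambda^\alpha:=\theta_\alpha h''(y^\alpha)q^\alpha$. This is problem
(4.16), (4.18) of \cite{CFGS}, so $q^\alpha$ and $\lambda^\alpha$ are the adjoint
state and the multiplier considered there.

\begin{proposition}\label{first}
The adjoint problem has a unique solution $q^\alpha\in\cY$. It satisfies
$\|q^\alpha\|_\cZ\le C$ and
\begin{equation}\label{via}
\int_\Sigma\bigl(q^\alpha_\Gamma+\beta_5u^\alpha+u^\alpha-\bar u\bigr)(\hat u-u^\alpha)\ge0
\qquad\forall\,\hat u\in\uad .
\end{equation}
\end{proposition}

\begin{proof}
We omit the superscript $\alpha$ and write $\Phi(y)=\theta_\alpha h'(y)+\pi(y)$.
Both components of $\Phi$ are of class $C^2$ on $[-r_\alpha,r_\alpha]$, and this
interval contains the values of all states. In particular $\Phi'(y)$ is bounded, so
(F3), with time reversed, gives a unique solution $q$. Since
$a(q,v)=a(q,v-v^\Omega)$ for $v\in\cV$, equation \eqref{adj} and (F2) show that
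$q\in\cY$. Testing \eqref{adj} with $q$ and using $\lambda q\ge0$, we find
\[
-\frac12\frac d{dt}[q,q]+a(q,q)\le C\|q\|^2+\|d(y)\|^2 .
\]
As $|y|\le1$, Gronwall's lemma gives $\|q\|_\cZ\le C$.

Now let $\hat u\in\uad$ and $s\in(0,1]$. Put $u_s=u+s(\hat u-u)\in\uad$ and
$\zeta=\cS_\alpha(u_s)-y$. By \eqref{lip}, $\|\zeta\|_{L^2(0,T;\cV)}\le Cs$. By
\eqref{red} and Taylor's formula,
\[
[\pt\zeta,v]+a(\zeta,v)+(\Phi'(y)\zeta+R,v)=s(\hat u-u,v)\quad\forall\,v\in\cV_\Omega,
\qquad |R|\le C_\alpha\zeta^2,
\]
where $C_\alpha$ may depend on $\alpha$ but not on $s$. Take $v=q$ here and
$v=\zeta$ in \eqref{adj}, subtract, and integrate in time. Since
$\zeta(0)=q(T)=0$, we obtain
\[
\int_0^T(d(y),\zeta)=s\int_\Sigma q_\Gamma(\hat u-u)-\int_0^T(R,q).
\]
Because $\cV\subset L^4(\Omega)\times L^4(\Gamma)$, the last integral is at most
$C_\alpha\|q\|_{L^\infty(0,T;\cH)}\|\zeta\|^2_{L^2(0,T;\cV)}=O(s^2)$ in absolute
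value. Expanding the quadratic cost therefore gives
\[
0\le\widetilde J_\alpha(u_s)-\widetilde J_\alpha(u)
=s\int_\Sigma(q_\Gamma+\beta_5u+u-\bar u)(\hat u-u)+O(s^2).
\]
Divide by $s$ and let $s\searrow0$.
\end{proof}

\subsection{Optimality conditions for $(\cP_0)$}

The multiplier will belong to the dual of the Hilbert space
\[
\cW_0=\bigl\{\eta\in L^2(0,T;\cV_\Omega)\cap H^1(0,T;V^*\times V_\Gamma^*):\ \eta(0)=0\bigr\}.
\]
We identify $\lambda^\alpha$ with the functional
$\eta\mapsto\int_0^T(\lambda^\alpha,\eta)$. For a state $y$ and $q\in\cZ$, define
$\Lambda(y,q)\in\cW_0^*$ by
\begin{align*}
\langle\Lambda(y,q),\eta\rangle=\int_0^T\Bigl\{&(d(y),\eta)-(q,\pi'(y)\eta)-a(q,\eta)\\
&-\langle\pt\eta,\cN q+q\rangle_V
-\langle\pt\eta_\Gamma,q_\Gamma\rangle_{V_\Gamma}\Bigr\}\,dt,
\end{align*}
where the pairing in $V$ involves the bulk components. Test \eqref{adj} with
$\eta\in\cW_0$ and integrate by parts in time, using $\eta(0)=q^\alpha(T)=0$. The
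result is
\begin{equation}\label{lam}
\lambda^\alpha=\Lambda(y^\alpha,q^\alpha)\quad\text{in }\cW_0^* .
\end{equation}

Let $\alpha_n\searrow0$, and write $u^n,y^n,q^n,\lambda^n$ for the quantities
belonging to $\alpha_n$. By Proposition~\ref{first} and (F1), every subsequence has
a further subsequence along which, for some $q\in\cZ$,
\begin{equation}\label{cq}
\begin{aligned}
q^n&\to q&&\text{weakly-star in }\cZ,\\
\cN q^n&\to\cN q&&\text{weakly-star in }L^\infty(0,T;H^2(\Omega))\cap L^2(0,T;H^3(\Omega)).
\end{aligned}
\end{equation}
Fix $\eta\in\cW_0$. Theorem~\ref{approx} and dominated convergence give
$d(y^n)\to d(\bar y)$ and $\pi'(y^n)\eta\to\pi'(\bar y)\eta$ strongly in
$L^2(0,T;\cH)$. Hence every term of $\langle\Lambda(y^n,q^n),\eta\rangle$
converges. Since $\cW_0$ is reflexive, \eqref{lam} shows that
\begin{equation}\label{cl}
\lambda^n\to\lambda:=\Lambda(\bar y,q)\quad\text{weakly in }\cW_0^* .
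\end{equation}
Written out, the identity $\lambda=\Lambda(\bar y,q)$ is the limiting adjoint
equation
\begin{align}
\langle\lambda,\eta\rangle+\int_0^T\Bigl\{&\langle\pt\eta,\cN q+q\rangle_V
+\langle\pt\eta_\Gamma,q_\Gamma\rangle_{V_\Gamma}
+a(q,\eta)+(\pi'(\bar y)q,\eta)\Bigr\}\,dt\nonumber\\
&=\beta_1\int_Q(\bar y-z_Q)\eta+\beta_2\int_\Sigma(\bar y_\Gamma-z_\Sigma)\eta_\Gamma
\qquad\forall\,\eta\in\cW_0 .\label{adj0}
\end{align}
In $L^2(\Sigma)$ we have $u^n\to\bar u$ strongly and $q^n_\Gamma\to q_\Gamma$
weakly, so \eqref{via} becomes
\begin{equation}\label{vi0}
\int_\Sigma(q_\Gamma+\beta_5\bar u)(\hat u-\bar u)\ge0\qquad\forall\,\hat u\in\uad .
\end{equation}
Finally, $\lambda^nq^n\ge0$ pointwise, and
$(1-(y^n)^2)\lambda^n=2\theta_{\alpha_n}q^n\to0$ in $L^\infty(0,T;\cH)$. Therefore
\begin{gather}
\liminf_{n\to\infty}\int_Q\lambda^nq^n\ge0,\qquad
\liminf_{n\to\infty}\int_\Sigma\lambda^n_\Gamma q^n_\Gamma\ge0,\label{c1}\\
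\lim_{n\to\infty}\int_Q\lambda^n\bigl(1-(y^n)^2\bigr)\phi
=\lim_{n\to\infty}\int_\Sigma\lambda^n_\Gamma\bigl(1-(y^n_\Gamma)^2\bigr)\phi_\Gamma=0
\quad\forall\,\phi\in L^2(0,T;\cH).\label{c2}
\end{gather}

Together with Theorems~\ref{exist} and~\ref{approx}, this proves
\cite[Thm.~4.4]{CFGS}, which in our notation reads as follows.

\begin{theorem}\label{main}
Assume {\bf (A1)}--{\bf (A5)}. Let $\bar u$ be any optimal control of $(\cP_0)$,
with state $\bar y$, and let $\{\alpha_n\}\subset(0,1]$ satisfy
$\alpha_n\searrow0$.
\begin{enumerate}
\item[\rm(i)] Each problem $(\widetilde\cP_{\alpha_n})$ has a solution $u^n$. For
every choice of these solutions, with states $y^n$,
\[
u^n\to\bar u\ \text{ strongly in }L^2(\Sigma),\qquad
y^n\to\bar y\ \text{ weakly-star in }\cY,\qquad
\widetilde J_{\alpha_n}(u^n)\to\mathcal J(\bar y,\bar u).
\]
\item[\rm(ii)] Let $q^n$ and $\lambda^n$ be the corresponding adjoint states and
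multipliers. For every subsequence there are a further subsequence and a pair
$(\lambda,q)\in\cW_0^*\times\cZ$ such that the convergences \eqref{cq}, \eqref{cl}
and the complementarity relations \eqref{c1}, \eqref{c2} hold along it. The pair
satisfies the adjoint equation \eqref{adj0} and the variational inequality
\eqref{vi0}.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) contains (3.18)--(3.21) of \cite{CFGS}. Since $\uad$ is bounded in
$H^1(0,T;H_\Gamma)$, the controls even converge in $C([0,T];H_\Gamma)$, by
interpolation. Relations \eqref{cq}--\eqref{c2} correspond to (4.35)--(4.39),
(4.41), (4.42) and (4.44) there, with no side condition on $\phi$ in \eqref{c2}.
The proof also gives the pointwise bounds in \eqref{bound} and the rate
\eqref{rate}, which are not stated in \cite{CFGS}. As in that paper, uniqueness of
$(\lambda,q)$ is not asserted.
\end{remark}

\end{document}
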